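\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[A short proof of $L^1$ generation]
{A short proof of $L^1$ generation for Fokker-Planck operators of L\'evy driven SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47D06, 47D07, 47G20, 35Q84, 60H10}
\keywords{Semigroup generation, Fokker-Planck equation, non-local operators,
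degenerate diffusion, doubling of variables, time change}

\begin{abstract}
We give a short proof of the theorem of Chen and Jakobsen that the closure of
the Fokker-Planck operator of a L\'evy driven SDE generates a contraction
semigroup on $L^1$. The coefficients may grow linearly and the L\'evy measures
are arbitrary. Beyond real analysis, only the Lumer-Phillips and bounded
perturbation theorems are used. The elliptic regularity hypothesis of the
original theorem is not needed, so the diffusion may degenerate or vanish. We
also make explicit a condition on the large jumps which the original definition
of the operator presupposes, and without which it is not densely defined in $L^1$.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the forward equation, in $L^1(\Rd)$, of the stochastic
differential equation (SDE)
\begin{align*}
dY_t={}&b(Y_{t-})\,dt+\sigma(Y_{t-})\,dW_t\\
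&+\sum_{k=1}^m\int_{|z|<1}p_k(Y_{t-},z)\,\tilde N_k(dz,dt)
+\sum_{k=1}^m\int_{|z|\ge1}p_k(Y_{t-},z)\,N_k(dz,dt).
\end{align*}
Here $W$ is a Brownian motion in $\R^n$, and $N_k$ is a Poisson random measure
with L\'evy measure $\nu_k$ and compensated version $\tilde N_k$. In terms of
the columns $\sigma_1,\dots,\sigma_n$ of $\sigma$, the generator reads
\begin{align*}
L^*f(x)={}&b(x)\cdot Df(x)+\frac12\sum_{j=1}^n\sigma_j(x)^TD^2f(x)\,\sigma_j(x)\\
&+\sum_{k=1}^m\int\big[f(x+p_k(x,z))-f(x)-\ind_{|z|<1}\,p_k(x,z)\cdot Df(x)\big]\,\nu_k(dz).
\end{align*}
The Fokker-Planck operator $L$ sends $u\in C_c^\infty(\Rd)$ to the distribution
given by
\begin{equation}\label{eq:L}
\ip{Lu}{f}=\ip{u}{L^*f},\qquad f\in C_c^\infty(\Rd).
\end{equation}

The main theorem of Chen and Jakobsen \cite[Theorem 2.2]{CJ} states that the
closure of $L$ generates a strongly continuous contraction semigroup on
$L^1(\Rd)$. It assumes (H1)--(H3) below, together with an elliptic regularity
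hypothesis (E). The proof in \cite{CJ} uses a non-local Bony maximum principle,
an approximation of level sets by Sard's theorem, the description of
$(L^\infty)'$ by finitely additive measures, and results for the local case
from \cite{CJN}. A further long argument verifies (E) under uniform ellipticity
and extra conditions on the jumps.

\emph{We give an elementary proof of this theorem which needs none of these
tools and does not assume \textup{(E)}.}

One point in the statement requires care. Large jumps can turn a density into a
singular measure, and then $Lu\notin L^1$. The definition of $L$ in \cite{CJ}
tacitly excludes this, but the listed hypotheses do not; see Remark
\ref{rem:AC}. We prove generation whenever $L$ is densely defined in $L^1$,
that is, in every case where the conclusion can hold.

The proof rests on three observations. First, the diffusion and the small jumps
are both built from the operator $f\mapsto f(\cdot+v)-f-v\cdot Df$ of a single
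vector field $v$. One Taylor estimate for its adjoint shows that these terms are
well-defined, and one pointwise inequality shows that they are dissipative.
Second, the same Taylor estimate in dimension $2d$ gives an energy inequality
for functions that are merely in $L^2$. This replaces elliptic regularity and
the maximum principle. Third, although the constant in that inequality is only
local, its size does not matter. If the process is slowed down so that it
freezes outside a ball, the inequality gives the Lumer-Phillips range condition
for large $\lambda$, and dissipativity then gives it for all $\lambda>0$. A
second moment bound removes the cut-off.

Several ingredients come from earlier work. From \cite{CJ} we keep the use of
the Lumer-Phillips theorem and the treatment of large jumps as a bounded
perturbation. Lemma \ref{lem:taylor} condenses expansions found in
\cite[Section 4.1]{CJ} and \cite[Section 2.4]{GM}, and Proposition
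\ref{prop:kato} is an inequality of Kato's type \cite{Kato}. Proving uniqueness
by mollification is the method of DiPerna and Lions \cite{DL}. The closest
relatives of our energy inequality are the estimates for smoothed solutions due
to Kurtz and Xiong \cite{KX} and, for degenerate jump diffusions, to Davie, Germ
and Gy\"ongy \cite{DGG}. Taking tensor products and blowing up the diagonal is a
device used for rough PDEs in \cite{BG,DGHT}. Multiplying a generator by a
function is the classical time change, see \cite{Do,GL}, and the moment bound is
a form of Khasminskii's non-explosion test \cite{Kh}. Well-posedness of
degenerate integro-differential equations in other classes is studied in
\cite{Zh,DGW}. No result of these works is invoked in the proof.

\subsection*{Outline}
Section \ref{sec:main} contains the hypotheses and the theorem. In Section
\ref{sec:proof} the theorem is deduced from three estimates, which are proved in
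Sections \ref{sec:bound}, \ref{sec:kato} and \ref{sec:energy}.

\subsection*{Notation}
Functions are real-valued, $\ip{u}{f}=\int uf$, and $\norm{\cdot}_p$ is the
norm of $L^p(\Rd)$. The open ball of radius $R$ about $0$ is $B_R$. Matrices
carry the operator norm. We write $\norm{u}_{C^k(\Omega)}=\sum_{i\le
k}\sup_\Omega|D^iu|$ and omit $\Omega$ when it is the whole space.

\section{The generation theorem}\label{sec:main}

The following hypotheses are in force throughout, with a constant $K\ge1$ and
for $k=1,\dots,m$.
\begin{itemize}
\item[\bf(H1)] $b\in C^1(\Rd,\Rd)$ and $\sigma\in C^2(\Rd,\R^{d\times n})$ have
bounded first derivatives.
\item[\bf(H2)] $p_k:\Rd\times\Rd\to\Rd$ is Borel. There are constants $C_R$
such that for $\nu_k$-a.e.\ $|z|<1$, the map $p_k(\cdot,z)$ is $C^2$ and, for
all $x\in\Rd$ and $R>0$,
\begin{gather*}
|p_k(x,z)|\le K(1+|x|)|z|,\qquad |D_xp_k(x,z)|\le K|z|,\\
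\sup_{B_R}|D_x^2p_k(\cdot,z)|\le C_R|z|.
\end{gather*}
\item[\bf(H3)] $\nu_k$ is a non-negative Borel measure with $\nu_k(\{0\})=0$ and
$\int(1\wedge|z|^2)\,\nu_k(dz)<\infty$.
\end{itemize}
These are (H1)--(H3) of \cite{CJ}, except that we require no differentiability
of $p_k(\cdot,z)$ when $|z|\ge1$.

Fix any $0<r\le1/(2K)$. The total rate of the large jumps, and their rate from
$x$ into a Borel set $E$, are
\[
\kappa=\sum_k\nu_k(\{|z|\ge r\})<\infty,\qquad
\pi(x,E)=\sum_k\nu_k(\{|z|\ge r:x+p_k(x,z)\in E\}).
\]
Whether $L$ acts in $L^1$ is decided by the following condition.
\begin{itemize}
\item[\bf(AC)] If $E$ is a Lebesgue null Borel set, then $\pi(x,E)=0$ for a.e.\ $x$.
\end{itemize}

\begin{thm}[Generation]\label{thm:main}
Assume \textup{(H1)--(H3)}.

\textup{\textbf{(a)}} If \textup{(AC)} holds, then $L$ maps $C_c^\infty(\Rd)$
into $L^1(\Rd)$, and its closure generates a strongly continuous contraction
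semigroup on $L^1(\Rd)$.

\textup{\textbf{(b)}} If \textup{(AC)} fails, then
$\{u\in C_c^\infty(\Rd):Lu\in L^1(\Rd)\}$ is not dense in $L^1(\Rd)$.
\end{thm}

\begin{rem}\label{rem:AC}
\textbf{(a)} In \cite{CJ}, the large jump part of $L$ is defined as the adjoint of
\[
J_r^*f(x)=\int f(y)\,\pi(x,dy)-\kappa f(x),
\]
regarded as an operator on $L^\infty(\Rd)$. For this, $J_r^*$ must respect
equality almost everywhere, which is exactly (AC). Thus Theorem
\ref{thm:main}(a) is \cite[Theorem 2.2]{CJ} with (E) deleted. Hypothesis (E)
says that if $f$ and the distribution $(L^*-J_r^*)f$ are both in $L^\infty$,
then $f\in W^{2,q}_{\rm loc}$ for some $q>d$.

\textbf{(b)} Condition (AC) does not follow from (H1)--(H3) and (E). Take
$d=m=n=1$, $b=0$, $\sigma=1$, $p_1(x,z)=xz$ and $\nu_1=\delta_{-1}$. Then
$(L^*-J_r^*)f=\frac12f''$, so all four hypotheses hold, but
\[
Lu=\tfrac12u''-u+\Big(\int u\Big)\delta_0 .
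\]
Hence (AC) has to be read into Theorem 2.2 and Proposition 3.2(c) of \cite{CJ}.

\textbf{(c)} Condition (AC) does not require invertible jumps. By the inverse
function theorem and Fubini's theorem, it holds if each $p_k$ is $C^1$ in $x$
and $\det(I+D_xp_k)\ne0$ almost everywhere for $dx\otimes\nu_k$.
\end{rem}

\section{Three estimates and proof of generation}\label{sec:proof}

For $u\in L^1(\Rd)$, let $\Pi u$ be the signed measure
$E\mapsto\int u(x)\pi(x,E)\,dx$. Its total variation is at most
$\kappa\norm{u}_1$. We have
\[
L=L_0+\Pi-\kappa ,
\]
where $L_0$ is defined on $C_c^\infty(\Rd)$, as in \eqref{eq:L}, from
\begin{align*}
L_0^*f={}&\beta\cdot Df+\frac12\sum_j\sigma_j^TD^2f\,\sigma_j
+\sum_k\int_{|z|<r}\big[f(\cdot+p_k)-f-p_k\cdot Df\big]\,\nu_k(dz),\\
\beta={}&b-\sum_k\int_{r\le|z|<1}p_k(\cdot,z)\,\nu_k(dz).
\end{align*}
By dominated convergence, $\beta$ is $C^1$ with bounded derivative.

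We need three properties of $L_0$. From now on $R\ge1$, and $C$ denotes
constants that depend only on $R$, on the data in (H1)--(H3), on $r$, and on the
mollifier fixed below.

\begin{prop}\label{prop:bound}
If $u\in C_c^\infty(B_R)$, then $L_0u$ is a function and
\[
|L_0u|\le C\norm{u}_{C^2}\ind_{B_{4R}}\quad\text{a.e.}
\]
\end{prop}

\begin{prop}\label{prop:kato}
Let $V(x)=1+|x|^2$. There is $c\ge0$ such that
\[
\ip{L_0u}{s}\le0\qquad\text{and}\qquad\ip{L_0u}{sV}\le c\,\ip{|u|}{V}
\]
for all $u\in C_c^\infty(\Rd)$ and all measurable $s$ with $|s|\le1$ and $su=|u|$.
\end{prop}

Fix an even $\omega\in C_c^\infty(B_{1/2})$ with $\int\omega=1$. Put
$\rho=\omega*\omega$ and $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$, and define
$\omega_\eps$ in the same way.

\begin{prop}\label{prop:energy}
Let $\eta\in C_c^\infty(B_R)$, $0<\eps\le1$ and
$M_\eps f=\eta\,(\rho_\eps*(\eta f))$. Then
\[
\ip{L_0M_\eps f}{f}\le C\norm{\eta}_{C^2}^2\norm{f}_2^2
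\qquad\text{for all }f\in L^2(\Rd).
\]
\end{prop}

We also use two textbook facts. An operator $A$ on a Banach space is called
\emph{dissipative} if $\norm{(\lambda-A)u}\ge\lambda\norm{u}$ for $\lambda>0$
and $u\in D(A)$.

\begin{thm}[Theorems II.3.15 and III.1.3 in \cite{EN}]\label{thm:EN}\

\textup{\textbf{(a)}} Let $A$ be densely defined and dissipative. If
$\lambda-A$ has dense range for one $\lambda>0$, then it has dense range for
every $\lambda>0$, and the closure of $A$ generates a strongly continuous
contraction semigroup.

\textup{\textbf{(b)}} If $A$ generates a strongly continuous contraction
semigroup and $P$ is bounded, then $A+P$ generates a strongly continuous
semigroup whose norm at time $t$ is at most $e^{t\norm{P}}$.
\end{thm}

\begin{prop}\label{prop:L0}
The closure of $L_0$ generates a strongly continuous contraction semigroup on
$L^1(\Rd)$.
\end{prop}

\begin{proof}
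By Proposition \ref{prop:bound}, $L_0$ is a densely defined operator in $L^1$.
It is dissipative by Proposition \ref{prop:kato}, since
\[
\norm{(\lambda-L_0)u}_1\ge\ip{(\lambda-L_0)u}{\sign u}\ge\lambda\norm{u}_1 .
\]
By Theorem \ref{thm:EN}(a), it suffices to show that $1+c-L_0$ has dense range.

\smallskip\noindent 1. \emph{Time change.}
Fix $R\ge1$ and $\theta\in C_c^\infty(\Rd)$ with $0\le\theta\le1$, $\theta=1$
on $B_{R/2}$ and $\{\theta>0\}=B_R$. In the space $X=L^1(\Rd,V\,dx)$ consider
\[
Au=L_0(\theta^2u)-cu,\qquad u\in C_c^\infty(\Rd).
\]
Proposition \ref{prop:kato}, applied to $\theta^2u$ with $s=\sign u$, gives
$\ip{Au}{sV}\le0$. As above, it follows that $A$ is dissipative in $X$.

\smallskip\noindent 2. \emph{The range of $1-A$ is dense in $X$.}
By Theorem \ref{thm:EN}(a), it is enough to prove this for $\lambda-A$ with
$\lambda$ large. Let $f\in X'$, that is $f/V\in L^\infty$, annihilate the range
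of $\lambda-A$:
\begin{equation}\label{eq:ann}
(\lambda+c)\ip{u}{f}=\ip{L_0(\theta^2u)}{f},\qquad u\in C_c^\infty(\Rd).
\end{equation}
Taking $u$ supported outside $\overline{B_R}$ shows that $f=0$ a.e.\ outside
$B_R$. In particular $f\in L^2$.

For $1<\tau\le2$ put $\eta(x)=\theta(\tau x)$. Then $\eta\in C_c^\infty(B_R)$
and $\norm{\eta}_{C^2}\le4\norm{\theta}_{C^2}$. Since $\theta>0$ on the support
of $\eta$, we may take $u=\theta^{-2}M_\eps f$ in \eqref{eq:ann}. Proposition
\ref{prop:energy} gives
\[
(\lambda+c)\ip{\theta^{-2}M_\eps f}{f}\le C_1\norm{f}_2^2,
\]
with $C_1$ independent of $\lambda$, $f$, $\eps$ and $\tau$. Letting
$\eps\to0$, we get
\[
(\lambda+c)\int_{B_R}\frac{\theta(\tau x)^2}{\theta(x)^2}f(x)^2\,dx\le C_1\norm{f}_2^2 .
\]
As $\tau\downarrow1$, Fatou's lemma yields
$(\lambda+c)\norm{f}_2^2\le C_1\norm{f}_2^2$. So $f=0$ if $\lambda>C_1$, and the
range is dense by the Hahn-Banach theorem.

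\smallskip\noindent 3. \emph{Removal of the cut-off.}
Let $g\in C_c^\infty(\Rd)$. By Step 2 there is $u\in C_c^\infty(\Rd)$ with
$\norm{u-Au-g}_X\le1/R$. By Step 1,
$\norm{u}_X\le\norm{u-Au}_X\le\norm{g}_X+1$. Now
\[
(1+c-L_0)(\theta^2u)-g=(u-Au-g)-(1+c)(1-\theta^2)u ,
\]
and $0\le1-\theta^2\le4V/R^2$. Therefore
\[
\norm{(1+c-L_0)(\theta^2u)-g}_1\le\frac1R+\frac{4(1+c)}{R^2}\big(\norm{g}_X+1\big).
\]
Since $R$ is arbitrary and $C_c^\infty(\Rd)$ is dense in $L^1$, the range of
$1+c-L_0$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) By (AC), the measure $\Pi u$ is absolutely continuous for every $u\in L^1$.
So $\Pi$ is an operator on $L^1$ of norm at most $\kappa$, and
$\overline L=\overline{L_0}+\Pi-\kappa$. By Proposition \ref{prop:L0} and
Theorem \ref{thm:EN}(b), $\overline{L_0}+\Pi$ generates a strongly continuous
semigroup $T_t$ with $\norm{T_t}\le e^{\kappa t}$. Hence $\overline L$ generates
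the contraction semigroup $e^{-\kappa t}T_t$.

(b) Choose a null set $E$ for which the bounded function $\pi(\cdot,E)$ is not
a.e.\ zero. If $Lu\in L^1$, then $\Pi u\in L^1$ by Proposition
\ref{prop:bound}, and so $\ip{u}{\pi(\cdot,E)}=(\Pi u)(E)=0$. Thus all such $u$
lie in one closed hyperplane of $L^1$.
\end{proof}

\section{A single jump -- proof of Proposition \ref{prop:bound}}\label{sec:bound}

We begin in an arbitrary dimension $\ell$, since both $\ell=d$ and $\ell=2d$
will be needed. Call $v\in C^2(\R^\ell,\R^\ell)$ \emph{admissible} if
$\Phi=\mathrm{id}+v$ is a diffeomorphism of $\R^\ell$ and, at every point, the
complex eigenvalues of $Dv$ have modulus at most $\frac12$. Then
$\det D\Phi>0$, and we set
\[
G_v^*f=f\circ\Phi-f-v\cdot Df,\qquad
G_vu=\frac{u}{\det D\Phi}\circ\Phi^{-1}-u+\dv(uv).
\]
A change of variables and an integration by parts give
\begin{equation}\label{eq:dual}
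\ip{G_vu}{f}=\ip{u}{G_v^*f}
\end{equation}
for all $f\in C^1$ and all Lipschitz $u$ with compact support.

\begin{lem}\label{lem:taylor}
Let $v$ be admissible, let $u\in C_c^\infty(\R^\ell)$ be supported in $S$, and
let $Q$ be a bounded convex set containing $S$, $\Phi(S)$ and $\Phi^{-1}(S)$.
Then
\[
|G_vu|\le c_\ell\,\delta^2\norm{u}_{C^2}\ind_Q,\qquad\text{where}\quad
\delta=\sup_Q\big(|v|+|Dv|+|D\dv v|\big)
\]
and $c_\ell$ depends only on $\ell$.
\end{lem}

\begin{proof}
Fix $x$ and let $y=\Phi^{-1}(x)$, so that $x-y=v(y)$. If neither $x$ nor $y$
is in $S$, then $G_vu(x)=0$. Otherwise the segment $[x,y]$ lies in $Q$, and
$|x-y|\le\delta$. Write
\begin{align*}
G_vu(x)={}&u(y)\big[\det(I+Dv(y))^{-1}-1+\dv v(y)\big]\\
&+\big[u(y)-u(x)-(y-x)\cdot Du(x)\big]\\
&+\big[v(x)-v(y)\big]\cdot Du(x)+\big[(u\dv v)(x)-(u\dv v)(y)\big].
\end{align*}
In terms of the eigenvalues $\mu_i$ of $Dv(y)$, the first bracket is
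$\prod_i(1+\mu_i)^{-1}-1+\sum_i\mu_i$. This is $O(\delta^2)$, because
$|\mu_i|\le\min(\delta,\frac12)$. The second bracket is
$O(\delta^2\norm{u}_{C^2})$ by Taylor's formula. So are the last two terms,
because on $Q$ the functions $v$ and $u\dv v$ have Lipschitz constants at most
$\delta$ and $O(\delta\norm{u}_{C^1})$. All implied constants depend only on
$\ell$.
\end{proof}

Call $v\in C^2(\Rd,\Rd)$ \emph{small} if $|v(0)|\le1$ and $|Dv|\le\frac12$
everywhere. A small field is admissible, by the contraction principle and the
inverse function theorem. The maps $\Phi^{\pm1}$ are $2$-Lipschitz and satisfy
$|\Phi^{\pm1}(0)|\le2$, so they send $B_R$ into $B_{4R}$. Lemma
\ref{lem:taylor} therefore gives
\begin{equation}\label{eq:small}
|G_vu|\le C\norm{v}_{C^2(B_{4R})}^2\norm{u}_{C^2}\ind_{B_{4R}},
\qquad u\in C_c^\infty(B_R).
\end{equation}
The fields $t\sigma_j$ are small for $t$ near $0$. By the choice of $r$, so are
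the fields $p_k(\cdot,z)$ for $\nu_k$-a.e.\ $|z|<r$. Moreover, by (H1)--(H3),
\begin{equation}\label{eq:sum}
\norm{\beta}_{C^1(B_{6R})}+\sum_j\norm{\sigma_j}_{C^2(B_{6R})}^2
+\sum_k\int_{|z|<r}\norm{p_k(\cdot,z)}_{C^2(B_{6R})}^2\,\nu_k(dz)\le C .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
Let $f\in C_c^\infty(\Rd)$. As $t\to0$, Taylor's formula gives
$t^{-2}G_{t\sigma_j}^*f\to\frac12\sigma_j^TD^2f\,\sigma_j$ locally uniformly.
By \eqref{eq:dual} and Fubini's theorem,
\begin{equation}\label{eq:rep}
\begin{split}
\ip{L_0u}{f}={}&-\ip{\dv(u\beta)}{f}+\sum_j\lim_{t\to0}t^{-2}\ip{G_{t\sigma_j}u}{f}\\
&+\sum_k\int_{|z|<r}\ip{G_{p_k(\cdot,z)}u}{f}\,\nu_k(dz).
\end{split}
\end{equation}
By \eqref{eq:small} and \eqref{eq:sum}, each term on the right has modulus at
most $C\norm{u}_{C^2}\norm{f}_{L^1(B_{4R})}$, uniformly in $t$. Since
$(L^1)'=L^\infty$, the proposition follows.
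\end{proof}

The same uniform bound shows, by density in $L^1(B_{4R})$, that \eqref{eq:rep}
holds for every $f\in L^1_{\rm loc}(\Rd)$. So the two remaining propositions
need only be checked for the drift and for one small field.

\section{Dissipativity -- proof of Proposition \ref{prop:kato}}\label{sec:kato}

\begin{proof}[Proof of Proposition \ref{prop:kato}]
The function $|u|$ is Lipschitz, and $D|u|=sDu$ a.e., because both gradients
vanish a.e.\ on $\{u=0\}$. Hence $s\dv(uv)=\dv(|u|v)$ a.e.\ for every $C^1$
field $v$. If $v$ is small, a termwise comparison now gives $sG_vu\le G_v|u|$
a.e. Thus, for smooth $\phi\ge0$,
\[
-\ip{\dv(u\beta)}{s\phi}=\ip{|u|}{\beta\cdot D\phi},\qquad
\ip{G_vu}{s\phi}\le\ip{|u|}{G_v^*\phi}.
\]
Insert this in \eqref{eq:rep} with $f=s\phi$. Since $G_v^*1=0$, the choice
$\phi=1$ gives $\ip{L_0u}{s}\le0$. Since $G_v^*V=|v|^2$, the choice $\phi=V$
gives
\[
\ip{L_0u}{sV}\le\int|u|\Big(2\beta\cdot x+\sum_j|\sigma_j|^2
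+\sum_k\int_{|z|<r}|p_k(x,z)|^2\,\nu_k(dz)\Big)dx .
\]
By linear growth and (H3), the expression in parentheses is at most $cV(x)$
for some constant $c\ge0$.
\end{proof}

\section{Doubling of variables -- proof of Proposition \ref{prop:energy}}\label{sec:energy}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
For fixed $\eps$, the operator $M_\eps$ maps $L^2$ into $C_c^\infty(B_R)$ and
is bounded from $L^2$ to $C^2$. By Proposition \ref{prop:bound}, both sides of
the inequality are then continuous in $f\in L^2$. So we may assume
$f\in C_c^\infty(\Rd)$.

\smallskip\noindent 1. \emph{The doubled test function.}
For $(x,h)\in\R^{2d}$ write $x'=x+\eps h$, and set
\[
(f_1\otimes f_2)(x,h)=f_1(x)f_2(x'),\qquad F=f\otimes f,\qquad
U(x,h)=\eta(x)\eta(x')\rho(h).
\]
The function $U$ is supported in $S=B_R\times B_1$, and
$\norm{U}_{C^2}\le C\norm{\eta}_{C^2}^2$. Since $\rho=\omega*\omega$ with
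$\omega$ even, for continuous $f_1,f_2$ we have
\begin{equation}\label{eq:form}
\ip{U}{f_1\otimes f_2}=\ip{f_1}{M_\eps f_2}
=\ip{\omega_\eps*(\eta f_1)}{\omega_\eps*(\eta f_2)} .
\end{equation}
This bilinear form is symmetric and positive semidefinite. With
$Q=B_{4R}\times B_2$, the Cauchy-Schwarz inequality in $x$ gives
\begin{equation}\label{eq:F}
\int_Q|F|\,dx\,dh\le|B_2|\,\norm{f}_2^2 .
\end{equation}

\smallskip\noindent 2. \emph{The drift.}
For a $C^1$ field $v$ on $\Rd$, define a field on $\R^{2d}$ by
\[
\hat v(x,h)=\Big(v(x),\frac{v(x')-v(x)}{\eps}\Big).
\]
The chain rule gives
\begin{gather}
\hat v\cdot DF=(v\cdot Df)\otimes f+f\otimes(v\cdot Df),\label{eq:leib}\\
D\hat v=\begin{pmatrix}Dv(x)&0\\ \frac{Dv(x')-Dv(x)}{\eps}&Dv(x')\end{pmatrix},
\qquad \dv\hat v=(\dv v)(x)+(\dv v)(x').\label{eq:Dhat}
\end{gather}
On $Q$ we have $x,x'\in B_{6R}$ and $|x'-x|\le2\eps$. Hence
$|\hat\beta|+|\dv\hat\beta|\le C\norm{\beta}_{C^1(B_{6R})}\le C$ there. By
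\eqref{eq:form}, \eqref{eq:leib} and \eqref{eq:F},
\begin{equation}\label{eq:drift}
\begin{split}
-2\ip{\dv(\beta M_\eps f)}{f}&=\ip{U}{\hat\beta\cdot DF}\\
&=-\ip{\dv(U\hat\beta)}{F}\le C\norm{\eta}_{C^2}^2\norm{f}_2^2 .
\end{split}
\end{equation}

\smallskip\noindent 3. \emph{One small field.}
Let $v$ be small and $\Phi=\mathrm{id}+v$. In the coordinates $(x,x')$, the map
$\hat\Phi=\mathrm{id}+\hat v$ is $(x,x')\mapsto(\Phi(x),\Phi(x'))$. So it is a
diffeomorphism, and
\[
\hat\Phi^{\pm1}(x,h)=\Big(\Phi^{\pm1}(x),\frac{\Phi^{\pm1}(x')-\Phi^{\pm1}(x)}{\eps}\Big).
\]
The maps $\Phi^{\pm1}$ are $2$-Lipschitz and send $B_R$ into $B_{4R}$, so
$\hat\Phi^{\pm1}(S)\subset Q$. By \eqref{eq:Dhat}, the eigenvalues of $D\hat v$
are those of $Dv(x)$ and $Dv(x')$, so $\hat v$ is admissible. Again by
\eqref{eq:Dhat},
\[
\sup_Q\big(|\hat v|+|D\hat v|+|D\dv\hat v|\big)\le C\norm{v}_{C^2(B_{6R})},
\]
uniformly in $\eps$. Lemma \ref{lem:taylor} with $\ell=2d$, together with
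\eqref{eq:dual} and \eqref{eq:F}, now yields
\begin{equation}\label{eq:upper}
\ip{U}{G_{\hat v}^*F}=\ip{G_{\hat v}U}{F}
\le C\norm{v}_{C^2(B_{6R})}^2\norm{\eta}_{C^2}^2\norm{f}_2^2 .
\end{equation}

On the other hand, put $g=f\circ\Phi-f$. Then
$F\circ\hat\Phi=(f+g)\otimes(f+g)$, and \eqref{eq:leib} gives
\[
G_{\hat v}^*F=(G_v^*f)\otimes f+f\otimes(G_v^*f)+g\otimes g .
\]
Pair this identity with $U$. By \eqref{eq:form}, the last term contributes a
non-negative number, and each of the first two contributes
$\ip{M_\eps f}{G_v^*f}=\ip{G_vM_\eps f}{f}$. So \eqref{eq:upper} implies
\begin{equation}\label{eq:jump}
2\ip{G_vM_\eps f}{f}\le C\norm{v}_{C^2(B_{6R})}^2\norm{\eta}_{C^2}^2\norm{f}_2^2 .
\end{equation}

Finally, take $u=M_\eps f$ in \eqref{eq:rep}. Apply \eqref{eq:drift} to the
drift and \eqref{eq:jump} to $v=t\sigma_j$ and $v=p_k(\cdot,z)$. Summing with
the help of \eqref{eq:sum} proves the proposition.
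\end{proof}

\end{document}
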